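\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\vac}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hk}{\widehat{\mathfrak k}}
\newcommand{\cE}{\mathcal E}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Relations in PBW graded vacuum modules]{Relations of unbounded degree in the PBW graded vacuum modules of types $E_7$ and $E_8$}
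\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Integrable representations of affine Lie algebras have long been a source of partition identities of Rogers--Ramanujan type. One starts from the monomials in the negative modes of the currents, and removes those which are leading terms of relations. In the known examples the relations are the coefficients of finitely many fields, and the surviving monomials are described by difference conditions of bounded length.

Let $\fg$ be a simple Lie algebra and let $V$ be the integrable vacuum module of level $k$. The graded space $\gr V$ of the Poincar\'e--Birkhoff--Witt (PBW) filtration is the quotient of a polynomial ring by an ideal $I$. The problem of finding generators of $I$ was posed by E.~Feigin in \cite{F}. He conjectured that $I$ is generated by the coefficients of $x_\theta(z)^{k+1}$ and their $\fg$--conjugates, where $\theta$ is the highest root; all of these have degree $k+1$. In the language of \cite{EH}, the conjecture says that the vertex algebra $V$ is classically free. It holds for $sl_2$ \cite{MP}, \cite{F}, for $sp_{2n}$ \cite{LS}, and for $sl_n$ at level one \cite{Ka}. Song and Zeng \cite{SZ} have recently shown that it fails for $E_8$ at level one.

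When classical freeness fails, one may still hope that finitely many further relations, together with their derivatives, are enough. A question of this kind was raised in \cite{AL}. The answer is positive for the Ising model, where a single extra relation suffices and gives a new partition identity \cite{AEH}. It is also positive for several families studied in \cite{LS}. Finite generation is one of the two hypotheses under which the first chiral homology group is shown to be finite--dimensional in \cite{EH}. Thus the basic question left by Feigin's conjecture is whether, for every $\fg$ and $k$, it can be corrected by adding finitely many fields to the list of relations.

In this paper we show that it cannot. We prove (Theorem \ref{main}) that if $\fg$ is of type $E_7$ or $E_8$ and $k\ge 2$, then there is no integer $r$ such that $I$ is generated by its elements of degree at most $r$. Hence $\gr V$ has no finite presentation, either as a differential algebra or as a Poisson vertex algebra. Moreover, no monomial order leads to a basis defined by difference conditions of bounded length. Our method does not decide the question at level one.

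The proof compares $V$ with the $k$--th tensor power of the basic module, regarded as a module for the affinization of a symmetric subalgebra of type $A_7$ or $D_8$. For each $r$ we construct a linear map from the polynomial ring to this tensor power which kills all consequences of the relations of degree at most $r$, but does not kill $I$.

Section 2 fixes the notation. In Section 3 we state the theorem and draw its consequences. Section 4 contains two results on representations of the smaller affine algebra. The linear map is constructed in Section 5, by means of tensor products of modules placed at distinct points, and in Section 6 we find a relation on which it is non--zero.

\section{Preliminaries}

\subsection{}
Throughout, $\fg$ is the complex simple Lie algebra of type $E_7$ or $E_8$, with Cartan subalgebra $\fh$ and root lattice $Q$. The invariant form is normalized by $(\alpha,\alpha)=2$ for roots $\alpha$, and is used to identify $\fh$ with $\fh^*$. In the numbering of Bourbaki, let $\varpi$ be the fundamental weight $\omega_2$ in type $E_7$, and $\omega_1$ in type $E_8$. The corresponding simple root has coefficient $2$ in the highest root, so the eigenspaces of $\operatorname{ad}\varpi$ give a grading
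$$\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2 .$$
The pair $(\dim\fg_1,\dim\fg_2)$ is $(35,7)$ (resp. $(64,14)$). Set
$$\fa=\fg_2,\qquad \fb=\fg_1,\qquad \fk=\fg_{-2}\oplus\fg_0\oplus\fg_2,\qquad \fp=\fg_{-1}\oplus\fg_1 .$$
Then
$$[\fa,\fa]=[\fa,\fb]=0,\qquad [\fk,\fp]\subset\fp,\qquad [\fp,\fp]\subset\fk,\qquad (\fk,\fp)=0 .$$

The subalgebra $\fk$ is simple, of type $A_7$ (resp. $D_8$), with dual Coxeter number $h=8$ (resp. $h=14$). Its root lattice is
$$Q_0=\{\lambda\in Q:(\lambda,\varpi)\in2\Z\}.$$
The $\fk$--module $\fp$ is $\bigwedge^4\C^8$ (resp. a half--spin module). If $\{J_i\}$ is an orthonormal basis of $\fk$, the Casimir element $\sum_iJ_i^2$ acts on $\fp$ as $18$ (resp. $30$), that is, as $2(h+1)$. Since $\fg_{-2}\oplus[\fg_2,\fg_{-2}]\oplus\fg_2$ is an ideal of $\fk$, we have
\begin{equation}\label{g0}
\fg_0=[\fa,\fg_{-2}].
\end{equation}

\subsection{}
For a subspace $\fs$ of $\fg$, write
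$$L\fs=\fs\otimes\C[t,t^{-1}],\qquad \fs[t]=\fs\otimes\C[t],\qquad \fs_-=\fs\otimes t^{-1}\C[t^{-1}],$$
and put $a(n)=a\otimes t^n$. The affine algebra is $\hg=L\fg\oplus\C K$, with $K$ central and
$$[a(m),b(n)]=[a,b](m+n)+m\delta_{m,-n}(a,b)K .$$
It contains the affine algebra $\hk=L\fk\oplus\C K$. The fields $a(z)=\sum_{n\in\Z}a(n)z^{-n-1}$ satisfy
\begin{equation}\label{local}
(w-z)^2[a(w),b(z)]=0 .
\end{equation}
Enveloping algebras and symmetric algebras are denoted by $\U(\cdot)$ and $S(\cdot)$.

\subsection{}
Let $B$ be the vacuum module of $\hg$ of level one, with vacuum vector $\vac$. We use its lattice construction \cite{FK}, \cite{K}. Thus $B=\bigoplus_{\lambda\in Q}S(\fh_-)e^\lambda$, where $e^\lambda=e_\lambda\vac$ and the invertible operators $e_\lambda$ satisfy
$$e_\lambda e_\mu=(-1)^{(\lambda,\mu)}e_\mu e_\lambda=\pm e_{\lambda+\mu}.$$
Suitable root vectors $x_\alpha$ act by
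\begin{equation}\label{vertex}
x_\alpha(z)=\exp\Big(\sum_{n>0}\frac{\alpha(-n)z^n}{n}\Big)\exp\Big(-\sum_{n>0}\frac{\alpha(n)z^{-n}}{n}\Big)e_\alpha z^{\alpha(0)} .
\end{equation}
It follows that
\begin{equation}\label{flow}
e_\lambda x_\alpha(n)e_\lambda^{-1}=(-1)^{(\alpha,\lambda)}x_\alpha\big(n-(\alpha,\lambda)\big),\qquad
e_\lambda a(n)e_\lambda^{-1}=a(n)-\delta_{n,0}(\lambda,a)\quad(a\in\fh),
\end{equation}
and that
\begin{equation}\label{step}
x_\alpha(n)e^\lambda=\pm e^{\lambda+\alpha},\qquad x_\alpha(n)e^{\lambda+\alpha}=0,\qquad\text{if } n=-1-(\alpha,\lambda).
\end{equation}
The Virasoro operators on $B$ satisfy $[L_m,a(n)]=-na(m+n)$ and $L_{-1}e^\lambda=\lambda(-1)e^\lambda$. The eigenvalues of $L_0$ will be called weights, and those of $\varpi(0)$ charges. The elements of $\hk$ preserve the parity of the charge, and those of $L\fp$ reverse it.

\subsection{}
Fix an integer $k\ge2$. We write $a^{(c)}(n)$ for the action of $a(n)$ on the $c$--th factor of a tensor power of $B$, and $a(n)=\sum_ca^{(c)}(n)$ for the diagonal action. The $L_m$ also act diagonally, and the tensor product of the vacuum vectors is again denoted by $\vac$. Set
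$$V=\U(\hg)\vac\subset B^{\otimes k},\qquad V^0=\U(\hk)\vac\subset V .$$
By complete reducibility \cite{K}, $V$ is the irreducible vacuum module $L(k\Lambda_0)$.

For $\lambda\in Q$, let $T_\lambda=e_\lambda^{\otimes k}$ and $v_\lambda=T_\lambda\vac$. Equation \eqref{step} gives
\begin{equation}\label{extremal}
x_\alpha\big(-1-(\alpha,\lambda)\big)^k\,v_\lambda=\pm k!\,v_{\lambda+\alpha}.
\end{equation}
Hence $v_\lambda\in V^0$ for all $\lambda\in Q_0$, and \eqref{flow} shows that $T_\lambda V^0=V^0$ for these $\lambda$.

Finally, let $\beta\in Q_0$ be twice the sum of the roots of $\fa$, and set $T=T_\beta$. The sum of these roots is fixed by the Weyl group of $\fg_0$, so $\beta=d\varpi$ for a positive even integer $d$. Thus
\begin{equation}\label{T}
Tx_\alpha(n)T^{-1}=x_\alpha(n-dj)\qquad\text{if } x_\alpha\in\fg_j .
\end{equation}

\section{The PBW filtration}

\subsection{}
Let $V_{\le m}$ be the span of the vectors $a_1(-n_1)\cdots a_i(-n_i)\vac$ with $i\le m$ and all $n_j>0$. The associated graded space is a quotient of the polynomial ring $S=S(\fg_-)$:
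$$\gr V=\bigoplus_{m\ge0}V_{\le m}/V_{\le m-1}=S/I .$$
The degree of a monomial in $S$ is the number of its factors. The ideal $I$ is homogeneous for degree, weight and charge. Let $I_{\le r}$ be the space of elements of $I$ of degree at most $r$.

\begin{thm}\label{main}
Let $\fg$ be of type $E_7$ or $E_8$, and let $k\ge2$. Then $I\ne S\,I_{\le r}$ for every integer $r\ge0$. More precisely, the subspace $S^k(\fb_-)S(\fa_-)$ contains an element of $I$ which is not in $S\,I_{\le r}$.
\end{thm}

The proof is completed in Section 6.

\subsection{}
The space $V$ is the simple affine vertex algebra $L_k(\fg)$. Up to a regrading, $\gr V$ is the graded algebra of its Li filtration \cite{A}. Let $R_V$ be Zhu's $C_2$--algebra, let $JR_V$ be its arc algebra, and let $\pi:JR_V\to\gr V$ be the canonical surjection.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, the kernel of $\pi$ is not finitely generated as a differential ideal, nor as a Poisson vertex ideal. The first Koszul homology group of the differential algebra $\gr V$ is infinite--dimensional.
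\end{cor}

\begin{proof}
The algebra $R_V$ is the quotient of $S(\fg)$ by finitely many polynomials, and $JR_V$ is the quotient of $S$ by these polynomials and their derivatives. The derivation of $S$ and the Poisson operators $a_{(n)}$, for $a\in\fg$ and $n\ge0$, preserve both $I$ and the degree. Hence each $S\,I_{\le r}$ is a Poisson vertex ideal. If $\ker\pi$ were finitely generated in either sense, we would have $I=S\,I_{\le r}$ for large $r$. The last statement follows from the result of \cite{EH} that the first Koszul homology group is finite--dimensional if and only if $\ker\pi$ is finitely generated as a differential ideal.
\end{proof}

Choose a basis of $\fg$, so that the monomials in $S$ correspond to colored partitions. Given a monomial order, the monomials which are not leading terms of elements of $I$ form a basis of $\gr V$, and they lift to a basis of $V$.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, and for any monomial order, this basis cannot be described by forbidding a set of colored subpartitions with a bounded number of parts.
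\end{cor}

\begin{proof}
Otherwise the ideal of leading terms of $I$ is generated in degrees at most $r$, for some $r$. Since $I$ is homogeneous and the weight spaces of $S$ are finite--dimensional, the division algorithm gives $I=S\,I_{\le r}$.
\end{proof}

\subsection{}
We shall need some linear maps that vanish on $I$. Let $J=\{c_1<\dots<c_j\}$ be a subset of $\{1,\dots,k\}$. Define $\Theta_J:S\to B^{\otimes k}$ by
$$\Theta_J\big(y_1(-n_1)\cdots y_j(-n_j)\,u\big)=\sum_{\sigma\in\mathfrak S_j}y_{\sigma1}^{(c_1)}(-n_{\sigma1})\cdots y_{\sigma j}^{(c_j)}(-n_{\sigma j})\,u\vac$$
for $y_i\in\fb$ and $u\in S(\fa_-)$, and let $\Theta_J$ be zero on all other monomials. Here and below, monomials are formed from elements of the spaces $\fg_i$. The element $u$ acts diagonally, which makes sense because $\fa$ is abelian.

\begin{lem}\label{theta}
We have $\Theta_J(I)=0$.
\end{lem}

\begin{proof}
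Give a variable from $\fg_i$ the defect $2-i\ge0$. The defect of a monomial is then twice its degree minus its charge. It is enough to consider an element $\rho\in I$ which is homogeneous for degree and charge, and has defect $j$. There is an element $\tilde\rho\in\U(\fg_-)$ with $\tilde\rho\vac=0$ which consists of an ordered lift of $\rho$, together with monomials of the same charge and smaller degree. The latter have defect less than $j$.

Take the component of $\tilde\rho\vac\in B^{\otimes k}$ which has odd charge in exactly the factors indexed by $J$. A monomial contributes only if it has at least $j$ factors from $\fp$. Since its defect is at most $j$, it must consist of exactly $j$ factors from $\fb$ and some factors from $\fa$, and it belongs to the lift of $\rho$. The factors from $\fb$ must act on the tensor factors indexed by $J$, one on each. This component is therefore $\Theta_J(\rho)$.
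\end{proof}

\section{Representations of $\hk$}

\subsection{}
Our first result is a spanning property of the kind introduced in \cite{FS} and \cite{P}. We include a proof.

\begin{prop}\label{dense}
The module $V^0$ is the increasing union of the subspaces
$$T^{-N}S(\fa_-)\vac=\U(L\fa)\,v_{-N\beta},\qquad N\ge0 .$$
\end{prop}

\begin{proof}
The two descriptions agree by \eqref{T}, since $S(\fa_-)\vac=\U(L\fa)\vac$. The subspaces increase by \eqref{extremal}, since $\beta$ is a sum of roots of $\fa$. Their union $W$ lies in $V^0$, contains $\vac$, and is stable under $L\fa$ and $T^{\pm1}$. We must show that it is stable under $\hk$.

Observe first that if $a\in\fg_0$ and $a(n)\vac\in W$, then $a(n)W\subset W$. Indeed, $a(n)$ normalizes $L\fa$, and $Ta(n)T^{-1}-a(n)$ is a scalar.

Let $\alpha$ be a root of $\fa$. Then $\beta-\alpha$ is a sum of roots of $\fa$, so $v_{-\alpha}\in W$ by \eqref{extremal}. By \eqref{step},
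$$x_\alpha(1)^{k-1}v_{-\alpha}=\pm(k-1)!\,x_{-\alpha}(-1)\vac .$$
Thus $\fg_{-2}(-1)\vac\subset W$. Applying $\fa(0)$ and using \eqref{g0}, we get $\fg_0(-1)\vac\subset W$, so that $\fg_0(-1)$ preserves $W$. The operator $L_{-1}$ normalizes $L\fa$ and satisfies $L_{-1}v_\lambda=\lambda(-1)v_\lambda$; hence it too preserves $W$. Applying its powers, we find $\fg_0(-n)\vac\subset W$ for all $n>0$. Therefore $L\fg_0$ preserves $W$.

Finally, let $a\in\fg_{-2}$ and $n\in\Z$. By \eqref{T} we have $a(n)v_{-N\beta}=0$ for all large $N$. Since $[a(n),L\fa]\subset L\fg_0\oplus\C K$, it follows that $a(n)W\subset W$.
\end{proof}

\subsection{}
Regard $B\otimes B$ as a $\hk$--module of level two. It is a direct sum of irreducible integrable highest weight modules \cite{K}. Let $X$ be the submodule generated by the vectors $p^{(1)}(-n)\vac$, for $p\in\fp$ and $n\ge1$. The next result says that the position of a single field from $\fp$ can be recovered from this module. Its proof uses the coset construction of \cite{GKO}.

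\begin{prop}\label{shift}
There exists a $\hk$--endomorphism $R$ of $X$ such that
$$R\big(p^{(1)}(w)\vac\big)=w\,p^{(1)}(w)\vac\qquad\text{for all } p\in\fp .$$
\end{prop}

\begin{proof}
Put $C=\fk_-(B\otimes B)$. We claim that
\begin{equation}\label{notin}
p^{(1)}(-n)\vac\notin C\qquad(0\ne p\in\fp,\ n\ge1).
\end{equation}
This is clear for $n=1$, since the part of $C$ of weight one is $\fk(-1)\vac$. Let
$$L_1^{\fk}=\frac1{h+2}\sum_i\sum_{m\ge0}J_i(-m)J_i(m+1)$$
be the Sugawara operator for the diagonal action of $\hk$. Then $L_1-L_1^\fk$ commutes with $\hk$, and so preserves $C$. Modulo $C$, only the terms with $m=0$ contribute to $L_1^\fk$. We obtain
$$(L_1-L_1^\fk)\,p^{(1)}(-n)\vac\equiv\Big(n-\frac{2(h+1)}{h+2}\Big)\,p^{(1)}(1-n)\vac\pmod C .$$
The coefficient is positive for $n\ge2$, and \eqref{notin} follows by induction.

Now let $\widetilde X$ be the $\hk$--submodule of $X\oplus X$ generated by the span $H$ of the pairs
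$$\big(p^{(1)}(-n)\vac,\ p^{(1)}(1-n)\vac\big),\qquad p\in\fp,\ n\ge1 .$$
The space $H$ is stable under $\fk[t]$, so it maps onto $\widetilde X/\fk_-\widetilde X$. Since $C$ is graded by weight, \eqref{notin} shows that the first projection induces an injective map
$$\widetilde X/\fk_-\widetilde X\to(B\otimes B)/C .$$
The kernel $X'$ of the first projection $\widetilde X\to X$ is a direct summand of $\widetilde X$, so we conclude that $X'=\fk_-X'$. As $X'$ is a sum of highest weight modules, it is zero. Thus $\widetilde X$ is the graph of an endomorphism $R$ of $X$, and $R$ has the required property.
\end{proof}

\section{Tensor products at distinct points and relations of bounded degree}

\subsection{}
Let $A=B\otimes B$. This is the irreducible vacuum module for the affinization of $\fl=\fg\oplus\fg$, and it is a vertex algebra. Let $A'$ be its restricted dual and $\overline A=(A')^*$ its completion. We use the standard rationality and associativity properties of correlation functions \cite{FB}. For $\xi\in A'$, the series
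$$\langle\xi,Y(u_1,\zeta_1)\cdots Y(u_s,\zeta_s)\vac\rangle$$
is the expansion of a rational function with poles only where two of the $\zeta_j$ coincide. Its expansion near a point where several arguments coincide is found by first applying the corresponding fields, in a local coordinate, to the vacuum. In particular, distinct complex numbers $\zeta_1,\dots,\zeta_s$ define a linear map
$$Z:A^{\otimes s}\to\overline A,\qquad Z(u_1\otimes\cdots\otimes u_s)=Y(u_1,\zeta_1)\cdots Y(u_s,\zeta_s)\vac .$$
The proof of the next lemma is the usual interpolation argument for tensor products of modules at distinct points, as in \cite{CP} and \cite{FL}.

\begin{lem}\label{inj}
The map $Z$ is injective.
\end{lem}

\begin{proof}
By the commutator formula, $Z$ is a map of $\fl[t]$--modules if $a\otimes f(t)$ acts on the $j$--th factor of $A^{\otimes s}$ as $a\otimes f(t+\zeta_j)$. Each vector of $A$ is killed by $\fl\otimes t^n\C[t]$ for large $n$. By the Chinese remainder theorem, $\ker Z$ is therefore stable under the action of $\fl[t]$ on each factor separately. If $\ker Z\ne0$, it contains a non--zero vector killed by $\fl\otimes t\C[t]$ in every factor, since these operators lower the weight. As $A$ is irreducible, this vector is a multiple of $\vac^{\otimes s}$. But $Z(\vac^{\otimes s})=\vac$.
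\end{proof}

\subsection{}
We now show that a field from $\fb$ can be moved from the second factor of $A$ to the first. The price is a power of $w_1-w_2$ which depends on the number of fields from $\fa$ that are present.

\begin{prop}\label{move}
Let $r\ge0$. For all sufficiently large $M$, there is a linear map $D:A\to A$ such that
$$D\big(u\,y_1^{(1)}(w_1)\,y_2^{(2)}(w_2)\vac\big)=(w_1-w_2)^M\,u\,y_1^{(1)}(w_1)\,y_2^{(1)}(w_2)\vac$$
for all $y_1,y_2\in\fb$ and all $u\in S(\fa_-)$ of degree at most $r$.
\end{prop}

\begin{proof}
As in \cite{FS}, we pass to spaces of correlation functions. For $m\ge0$, $x_1,\dots,x_m\in\fa$ and $y_1,y_2\in\fb$, set
\begin{align*}
F_m&=x_1(z_1)\cdots x_m(z_m)\,y_1^{(1)}(w_1)\,y_2^{(2)}(w_2)\vac,\\
G_m&=(w_1-w_2)^2\,x_1(z_1)\cdots x_m(z_m)\,y_1^{(1)}(w_1)\,y_2^{(1)}(w_2)\vac .
\end{align*}
The fields $x_i(z_i)$ commute with all the others. Together with \eqref{local}, this shows that $F_m$ and $G_m$ are power series. Pairing them with $\xi\in A'$ gives elements of
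$$\cE=(\fa^{\otimes m}\otimes\fb^{\otimes2})^*\otimes\C[z_1,\dots,z_m,w_1,w_2].$$
Let $P\subset\cE$ be the space of all $\langle\xi,F_m\rangle$. Let $P_l$ be the span of all $f\langle\xi,G_m\rangle$ with $f\in(w_1-w_2)^l\,\C[w_1,w_2]$. We shall prove, by induction on $m$, that
\begin{equation}\label{incl}
P_l\subset P\quad\text{for all sufficiently large } l .
\end{equation}
If \eqref{incl} holds for $l$, and $f$ is as above, every linear relation among the coefficients of $F_m$ (with varying $x_i,y_i$) holds among those of $fG_m$. So there is a linear map carrying $F_m$ to $fG_m$. Since $F_m$ has charge $2m+2$, the maps for $m=0,\dots,r$ and $f=(w_1-w_2)^{M-2}$ can be combined, and the proposition follows.

To a point of $\C^{m+2}$ attach the divisor $2\sum_i[z_i]+[w_1]+[w_2]$ on the affine line. Let $\Lambda\subset\C[z,w]$ be the algebra generated by its power sums
$$\pi_n=2\sum_iz_i^n+w_1^n+w_2^n,\qquad n\ge1 .$$
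It is a quotient of the ring of symmetric polynomials in $2m+2$ variables. Hence $\Lambda$ is finitely generated, $\cE$ is a finite $\Lambda$--module, and the maximal ideals of $\Lambda$ correspond to the divisors of the above form. We have $\varpi(n)F_m=\pi_nF_m$ and $\varpi(n)G_m=\pi_nG_m$. Therefore $P$ and the $P_l$ are $\Lambda$--submodules of $\cE$.

Choose $l_0$ such that the inclusion in \eqref{incl} holds for $l=l_0$ and all $m'<m$; take $l_0=0$ if $m=0$. Let $\fm\subset\Lambda$ be the maximal ideal of a divisor whose support consists of $s\ge2$ distinct points $\zeta_1,\dots,\zeta_s$. We claim that
\begin{equation}\label{formal}
P_{l_0}\subset P+\fm^n\cE\qquad\text{for all } n .
\end{equation}
Let $\delta$ be a linear form on $\cE$ which vanishes on $P+\fm^n\cE$. It is a finite sum of terms, each of which evaluates on some $x_1\otimes\cdots\otimes x_m\otimes y_1\otimes y_2$ and takes a Taylor coefficient at a point with the given divisor. In each term, every variable is thus attached to one of the $\zeta_j$. For each $j$, apply the fields attached to $\zeta_j$, written in the local coordinate there, to the vacuum of the $j$--th factor of $A^{\otimes s}$. Then extract the prescribed coefficient. Summing over the terms gives an element $\delta F_m\in A^{\otimes s}$. For $f\in(w_1-w_2)^{l_0}\C[w_1,w_2]$ we define $\delta(fG_m)$ in the same way, expanding also the polynomial $\tilde f=(w_1-w_2)^2f$ in the local coordinates. By associativity,
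$$\delta\langle\xi,F_m\rangle=\langle\xi,Z(\delta F_m)\rangle,\qquad \delta\big(f\langle\xi,G_m\rangle\big)=\langle\xi,Z(\delta(fG_m))\rangle .$$
Since $\delta(P)=0$, Lemma \ref{inj} gives $\delta F_m=0$.

Write $\delta=\sum_{i,j}\delta_{ij}$, where $\delta_{ij}$ collects the terms in which $w_1$ is attached to $\zeta_i$ and $w_2$ to $\zeta_j$. The pair $(i,j)$ is determined by the parities of the charges in the $2s$ copies of $B$ in $A^{\otimes s}$. Hence $\delta_{ij}F_m=0$ for all $i,j$. There are two cases.

If $i\ne j$, let $\tau$ be the interchange of the two factors of $A=B\otimes B$; it commutes with $\hk$. After $\tau$ is applied in the $j$--th factor, the $i$--th and $j$--th factors of each term of $\delta_{ij}F_m$ lie in $X$. Proposition \ref{shift} gives
$$\delta_{ij}(fG_m)=\tilde f(\zeta_i+R_i,\ \zeta_j+R_j)\,\tau_j\,(\delta_{ij}F_m)=0,$$
where subscripts indicate the factor on which an operator acts.

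If $i=j$, the number $m'$ of the variables $z_1,\dots,z_m$ attached to $\zeta_i$ is determined by the divisor, and $m'<m$ because $s\ge2$. The polynomial $f(\zeta_i+w_1,\zeta_i+w_2)$ is divisible by $(w_1-w_2)^{l_0}$. By the induction hypothesis, there is a linear map carrying $F_{m'}$ to $f(\zeta_i+w_1,\zeta_i+w_2)G_{m'}$. Applied in the $i$--th factor, it carries $\delta_{ii}F_m$ to $\delta_{ii}(fG_m)$, which is therefore zero.

Thus $\delta(P_{l_0})=0$, which proves \eqref{formal}. By Krull's intersection theorem, $(P_{l_0}+P)/P$ localizes to zero at $\fm$. Let $\fd\subset\Lambda$ be the ideal of the closed set of divisors supported at one point. We have shown that $(P_{l_0}+P)/P$ is supported on this set, so $\fd^{\,e}P_{l_0}\subset P$ for some $e$. The zero set of $\fd$ in $\C^{m+2}$ is the line $z_1=\dots=z_m=w_1=w_2$. Hence $(w_1-w_2)^b\in\fd\,\C[z,w]$ for some $b$. By the Artin--Rees lemma, for large $n$,
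$$P_{l_0+bn}\subset P_{l_0}\cap\fd^{\,n}\cE\subset\fd^{\,e}P_{l_0}\subset P .$$
This proves \eqref{incl}.
\end{proof}

\subsection{}
For the rest of the paper fix $r$, and an even integer $M\ge2$ for which Proposition \ref{move} holds. For $p_1,\dots,p_k\in\fp$, define a series of operators on $B^{\otimes k}$ by
\begin{equation}\label{Psi}
\Psi\big(p_1(w_1)\cdots p_k(w_k)\big)=\sum_{\sigma\in\mathfrak S_k}(w_{\sigma1}-w_{\sigma2})^M\,p_{\sigma1}^{(1)}(w_{\sigma1})\,p_{\sigma2}^{(1)}(w_{\sigma2})\prod_{c=3}^kp_{\sigma c}^{(c)}(w_{\sigma c}).
\end{equation}
Thus two fields act on the first factor, none on the second, and one on each of the others. For a word $\mu=p_1(n_1)\cdots p_k(n_k)$, let $\Psi(\mu)$ be the coefficient of $\prod_iw_i^{-n_i-1}$ in \eqref{Psi}. It does not depend on the order of the letters. Define $\psi:S\to B^{\otimes k}$ by
$$\psi(\mu u)=\Psi(\mu)\,u\vac,\qquad \mu\in S^k(\fb_-),\ u\in S(\fa_-),$$
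and let $\psi$ be zero on all other monomials.

\begin{prop}\label{kill}
We have $\psi(S\,I_{\le r})=0$.
\end{prop}

\begin{proof}
Let $\rho\in I_{\le r}$ and let $\nu$ be a monomial. In proving that $\psi(\nu\rho)=0$, we may assume that $\nu\in S^{k-j}(\fb_-)S(\fa_-)$ for some $0\le j\le k$. Then only the component of $\rho$ in $S^j(\fb_-)S(\fa_-)$ contributes.

Each term of \eqref{Psi} has $k$ positions for the fields, of which the first two belong to the first tensor factor. Group the terms of $\psi(\nu\rho)$ according to the positions taken by the factors of $\nu$ from $\fb$. Let $J$ be the set of the $j$ remaining positions. By \eqref{local}, and since $\fa$ commutes with $\fa\oplus\fb$, all the operators coming from $\nu$ may be written on the left. It suffices to show that the vectors to which they are then applied are zero.

If $J$ contains neither $1$ nor $2$, the vector is $\Theta_J(\rho)$.

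Suppose that $J$ contains exactly one of $1,2$, and put $J'=\{1\}\cup(J\setminus\{1,2\})$. Expand the polynomial factor in \eqref{Psi}. The vectors which occur are given by the formula for $\Theta_{J'}(\rho)$, with the field $y^{(1)}(w)$ replaced by $w^ey^{(1)}(w)$, where $0\le e\le M$. Since $2\notin J'$, the map $\Theta_{J'}$ takes values in $X\otimes B^{\otimes(k-2)}$. By Proposition \ref{shift}, these vectors are $(R^e\otimes\id)\Theta_{J'}(\rho)$.

Suppose that $J$ contains both $1$ and $2$. At most $r$ factors of $\rho$ from $\fa$ act on the first two tensor factors. By Proposition \ref{move}, the vector is $(D\otimes\id)\Theta_J(\rho)$.

In each case the vectors are zero by Lemma \ref{theta}.
\end{proof}

\section{Relations of large degree}

It remains to find an element of $I$ on which $\psi$ is non--zero. We first use the whole of $\hk$ and $L\fp$, and then apply a large power of $T$ to return to $\fa_-$ and $\fb_-$.

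\subsection{}
By a word we now mean an expression $\mu=p_1(n_1)\cdots p_i(n_i)$ of length $0\le i\le k$, in which the $p_j$ are root vectors in $\fp$ and $n_j\in\Z$. Put $\Psi(\mu)=0$ if $i<k$. For $v\in V^0$, set
$$\{\mu,v\}=\big(\mu v,\ \Psi(\mu)v\big)\in V\oplus B^{\otimes k},$$
and extend this notation to linear combinations of words. Let $\Gamma_i$ be the span of these elements for words of length at most $i$, and let $\Gamma_{-1}=0$.

For $a\in\fk$ we have $[a(m),p^{(c)}(w)]=w^m[a,p]^{(c)}(w)$ for every $c$. By \eqref{flow}, conjugation by $T_\lambda$ multiplies $x_\alpha^{(c)}(w)$ by $(-w)^{-(\alpha,\lambda)}$, again for every $c$. It follows from \eqref{Psi} that, for $a\in\fk$ and $\lambda\in Q_0$,
\begin{equation}\label{equiv}
a(m)\{\mu,v\}=\{[a(m),\mu],v\}+\{\mu,a(m)v\},\qquad T_\lambda\{\mu,v\}=\{T_\lambda\mu T_\lambda^{-1},T_\lambda v\},
\end{equation}
where the bracket and the conjugation are computed letter by letter. So each $\Gamma_i$ is stable under $\hk$ and under the $T_\lambda$, $\lambda\in Q_0$.

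Permuting the letters of a word of length $i$ changes $\{\mu,v\}$ by an element of $\Gamma_{i-1}$. Indeed, the commutator of two letters lies in $\hk$ and can be moved to the right, while $\Psi(\mu)$ is unchanged. Also, by \eqref{local}, the series \eqref{Psi} applied to $\vac$ has no negative powers of the $w_j$. Consequently,
\begin{equation}\label{nonneg}
\{\mu,\vac\}\in\Gamma_{i-1}\quad\text{if $\mu$ has length $i$ and contains a letter $p(n)$ with $n\ge0$.}
\end{equation}

\begin{lem}\label{translate}
Let $g\in\Gamma_k$. For all large $N$, the element $T^Ng$ is a linear combination of elements $\{\mu,u\vac\}$ in which the letters of $\mu$ lie in $\fb_-$ and $u\in S(\fa_-)$.
\end{lem}

\begin{proof}
We first show, by induction on $i$, that $\Gamma_i$ is spanned by elements $\{\mu,v\}$ whose letters lie in $L\fb$. Let $\mu$ be any word of length $i$ and let $v\in V^0$. By Proposition \ref{dense}, for any large $N$ we can write $v=uT^{-N}\vac$ with $u\in\U(L\fa)$. Take $N$ so large that also $n+dN\ge0$ for every letter $p(n)$ of $\mu$ with $p\in\fg_{-1}$.

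We have $[\fa,\fg_{-1}]\subset\fb$ and $[\fa,\fb]=0$. By \eqref{equiv}, therefore, $\{\mu,v\}$ is a linear combination of elements $u'\{\mu',T^{-N}\vac\}$, where $u'\in\U(L\fa)$ and $\mu'$ is obtained from $\mu$ by replacing some of its letters from $L\fg_{-1}$ by letters from $L\fb$. If all of them have been replaced, this element equals $\{\mu',u'T^{-N}\vac\}$, which has the desired form. Otherwise \eqref{T} and \eqref{nonneg} give
$$\{\mu',T^{-N}\vac\}=T^{-N}\{T^N\mu'T^{-N},\vac\}\in\Gamma_{i-1},$$
and the induction hypothesis applies.

Now suppose that the letters of $\mu$ lie in $L\fb$. For all large $N$, the letters of $T^N\mu T^{-N}$ lie in $\fb_-$ by \eqref{T}, and $T^Nv\in S(\fa_-)\vac$ by Proposition \ref{dense}. The lemma follows from \eqref{equiv}.
\end{proof}

\subsection{}
The next result rests on a two--point version of the relations of Lepowsky and Primc \cite{LP}, which connect $x_\gamma(z)^j$ with $x_{-\gamma}(z)^{k-j}$.

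\begin{prop}\label{witness}
There exists a non--zero vector $\xi\in B^{\otimes k}$ such that $(0,\xi)\in\Gamma_k$.
\end{prop}

\begin{proof}
Let $\gamma$ be a root of $\fb$, and put $e=x_\gamma$ and $f=\pm x_{-\gamma}$. The sign is chosen so that $f(z)$ is given by \eqref{vertex} with $e_\gamma^{-1}$ in place of $e_{-\gamma}$. Set $E(z)=\exp\big(\sum_{n>0}\gamma(-n)z^n/n\big)$. In $B$ we have
\begin{align*}
e(z)\vac&=E(z)e_\gamma\vac,& e(w)e(z)\vac&=(w-z)^2E(w)E(z)e_\gamma^2\vac,\\
f(z)\vac&=E(z)^{-1}e_\gamma^{-1}\vac,& f(w)f(z)\vac&=(w-z)^2E(w)^{-1}E(z)^{-1}e_\gamma^{-2}\vac,
\end{align*}
and $e(z)^2=f(z)^2=0$. Hence the series of operators $\Pi=E(w)E(z)e_\gamma^2$ satisfies
\begin{equation}\label{Pi1}
\Pi\,f(w)\vac=e(z)\vac,\qquad \Pi\,f(z)\vac=e(w)\vac,
\end{equation}
\begin{equation}\label{Pi2}
(\Pi\otimes\Pi)\big(f(w)f(z)\vac\otimes\vac\big)=\vac\otimes e(w)e(z)\vac .
\end{equation}

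We claim that in $V$,
\begin{equation}\label{identity}
e(w)^{k-1}e(z)\vac=\Pi^{\otimes k}\,f(w)f(z)^{k-1}\vac .
\end{equation}
The left side is $(k-1)!$ times a sum over pairs $(c,c')$, where $c$ is the tensor factor on which $e(w)$ does not act, and $c'$ is the one on which $e(z)$ acts. Likewise $f(w)f(z)^{k-1}\vac$ is $(k-1)!$ times a sum over pairs $(c,c')$, where $c$ is the factor on which $f(w)$ acts, and $c'$ is the one on which $f(z)$ does not act. The operator $\Pi^{\otimes k}$ matches the terms with $c=c'$ by \eqref{Pi1}, and those with $c\ne c'$ by \eqref{Pi1} and \eqref{Pi2}. This proves \eqref{identity}.

Up to sign, $\Pi^{\otimes k}$ is the product of $T_{2\gamma}$ and a power series with coefficients in $\U(\fh_-)$, acting diagonally. Since $2\gamma\in Q_0$ and $\fh\subset\fk$, its coefficients preserve $\Gamma_k$. So $\Gamma_k$ contains all the coefficients of the power series
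$$\big\{e(w)^{k-1}e(z),\vac\big\}-\Pi^{\otimes k}\big\{f(w)f(z)^{k-1},\vac\big\}.$$
The first coordinate of this series is zero by \eqref{identity}. In computing the second, a term of \eqref{Psi} survives only if its first two positions carry the two different variables $w$ and $z$. There are $2(k-1)!$ such terms, and they are equal because $M$ is even. By \eqref{Pi1} and \eqref{Pi2}, the second coordinate is
$$2(k-1)!\,(w-z)^M\Big(e(w)e(z)\vac\otimes\vac-\vac\otimes e(w)e(z)\vac\Big)\otimes\big(e(w)\vac\big)^{\otimes(k-2)} .$$
This is not zero, since the two terms in the bracket have different charges in the first factor. Any non--zero coefficient can be taken as $\xi$.
\end{proof}

\subsection{}
We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{witness} and Lemma \ref{translate}, for large $N$ we can write
$$(0,T^N\xi)=\sum_i\{\mu_i,u_i\vac\},$$
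where the $\mu_i$ are words of length at most $k$ with letters in $\fb_-$, and the $u_i$ are scalar multiples of monomials in $S(\fa_-)$. Let $\eta\in S^k(\fb_-)S(\fa_-)$ be the sum of the commutative products $\mu_iu_i$ over those $i$ for which $\mu_i$ has length $k$.

The first coordinate gives $\sum_i\mu_iu_i\vac=0$ in $V$, and this holds separately for each charge $q$. A term of charge $q$ in which $\mu_i$ has length $l$ has $(q+l)/2$ factors in all. Among the terms of charge $q$, those with $l=k$ thus have degree $(q+k)/2$, and all the others have smaller degree. Hence $\eta\in I$.

The second coordinate gives $\psi(\eta)=T^N\xi\ne0$. By Proposition \ref{kill}, $\eta\notin S\,I_{\le r}$.
\end{proof}

\medskip
\noindent{\bf Remark.} The assumption $k\ge2$ provides the empty second factor in \eqref{Psi}, and the argument depends on it. For a single copy of $B$, the coefficient in the proof of Proposition \ref{shift} becomes $n-2$, and the proof breaks down at $n=2$. We do not know whether $I$ is generated in bounded degree when $k=1$. The restriction to $E_7$ and $E_8$ comes from Proposition \ref{dense}, which requires $\fg_2$ and $\fg_{-2}$ to generate $\fk$. For all other nodes of coefficient $2$ in simply--laced types, $\fk$ is not simple.

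\begin{thebibliography}{GKO}

\bibitem[AEH]{AEH} G.~E. Andrews, J.~van Ekeren and R.~Heluani, \emph{The singular support of the Ising model}, arXiv:2005.10769.

\bibitem[A]{A} T.~Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. 270 (2012), 559--575.

\bibitem[AL]{AL} T.~Arakawa and A.~R. Linshaw, \emph{Singular support of a vertex algebra and the arc space of its associated scheme}, arXiv:1804.01287.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{New unitary representations of loop groups}, Math. Ann. 275 (1986), 87--104.

\bibitem[EH]{EH} J.~van Ekeren and R.~Heluani, \emph{The first chiral homology group}, arXiv:2103.06322.

\bibitem[FL]{FL} B.~Feigin and S.~Loktev, \emph{On generalized Kostka polynomials and quantum Verlinde rule}, arXiv:math/9812093.

\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

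\bibitem[F]{F} E.~Feigin, \emph{The PBW filtration}, Represent. Theory 13 (2009), 165--181.

\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., American Mathematical Society, 2004.

\bibitem[FK]{FK} I.~B. Frenkel and V.~G. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980), 23--66.

\bibitem[GKO]{GKO} P.~Goddard, A.~Kent and D.~Olive, \emph{Virasoro algebras and coset space models}, Phys. Lett. B 152 (1985), 88--92.

\bibitem[K]{K} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ka]{Ka} S.~Kanade, \emph{Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics}, arXiv:2606.19234.

\bibitem[LP]{LP} J.~Lepowsky and M.~Primc, \emph{Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$}, Contemp. Math. 46, American Mathematical Society, 1985.

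\bibitem[LS]{LS} A.~R. Linshaw and B.~Song, \emph{Cosets of free field algebras via arc spaces}, arXiv:2109.09050.

\bibitem[MP]{MP} A.~Meurman and M.~Primc, \emph{Annihilating fields of standard modules of $\mathfrak{sl}(2,\C)^\sim$ and combinatorial identities}, Mem. Amer. Math. Soc. 137 (1999), no.~652.

\bibitem[P]{P} M.~Primc, \emph{Vertex operator construction of standard modules for $A_n^{(1)}$}, Pacific J. Math. 162 (1994), 143--187.

\bibitem[SZ]{SZ} B.~Song and X.~Zeng, \emph{Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra}, arXiv:2606.14407.

\end{thebibliography}

\end{document}
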